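\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\g}{\mathsf{g}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathtt{S}}

\title[Belavin-Drinfeld twists by telescoping]{Belavin-Drinfeld twists of small quantum groups by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron proved that each Belavin-Drinfeld triple in type $A$, $D$, $E$ gives explicit Drinfeld twists $J$ of the small quantum group $u_q(\g)$.  We prove this theorem, under the same hypotheses, by a short telescoping computation which uses neither ABRR equations nor root vectors.  We also give a short proof of his second theorem, which describes the irreducible representations of the dual of $u_q(\g)^J$.
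\end{abstract}

\maketitle

\section*{Introduction}

Consider a simply laced simple Lie algebra $\g$ with simple roots $\Gamma$.  Belavin and Drinfeld~\cite{BD} attached classical $r$-matrices to each isometry $T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ which has no cycles.  Etingof, Schedler, and Schiffmann~\cite{ESS} quantized these $r$-matrices by explicit twists of $U_\hbar(\g)$, and Etingof and Nikshych~\cite{EN} gave a dynamical version at roots of unity.  In~\cite{N} Negron obtained ordinary twists of the small quantum group $u_q(\g)$, and studied the resulting Hopf algebras.  Our purpose is to give simpler proofs of the two main theorems of~\cite{N}.

\subsection*{The twists}

Let $R$ be the $R$-matrix of $u_q(\g)$, with Cartan part $\Omega$, and let $T_+$ be the endomorphism of the positive quantum Borel induced by $T$.  The remaining notation, and the conditions on the order $l$ of $q$, are those of~\cite{N} and are recalled below.

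\begin{theoremI}[\ref{thm:twist}]
For every Belavin-Drinfeld triple, and every antisymmetric bicharacter $\S$ satisfying~\eqref{eq:S}, the element
\[
J=(T_+\ox 1)(R)\cdots(T_+^n\ox 1)(R)\,\S^{-1}\Omega_{L^\perp}^{-1/2}\,(T^n\ox 1)(\Omega)^{-1}\cdots(T\ox 1)(\Omega)^{-1}
\]
is a twist for $u_q(\g)$.
\end{theoremI}

We apply the axiom $R\Delta(h)=\Delta^{op}(h)R$ once, to the first leg of the entire product of $R$-matrices in $J$.  The translates of the resulting identity by powers of $T_+$ telescope to the cocycle equation.  The condition on $\S$ says that the Cartan factors telescope along with them.

The proof in~\cite{N} follows~\cite{ABRR,ESS}.  It characterizes both sides of the cocycle equation through five fixed point equations, the ABRR equations.  This requires existence and uniqueness of solutions, commutativity of the left and right ABRR operators, a second endomorphism $T_-$ with $(T_+\ox1)(R)=(1\ox T_-)(R)$, and a block decomposition of $\S$.  None of these is needed here.

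Two earlier arguments are closer to ours.  Jimbo, Konno, Odake, and Shiraishi~\cite[Sect.~2.4]{JKOS} prove a shifted cocycle equation for an infinite product attached to an automorphism of the quantum group, and the regrouping of factors in~\eqref{eq:regroup} below is their idea.  Isaev and Ogievetsky~\cite[Sect.~5]{IO} sketch a direct verification for Belavin-Drinfeld triples at generic $q$, using a twisted coproduct and a modified Cartan-Weyl basis.  Both papers strip Cartan terms from the factors, and then work with corrected coproduct formulas and a two-parameter family of Yang-Baxter identities.  We leave the factors $(T_+^k\ox1)(R)$ intact, so that no corrections arise and the Cartan subgroup is dealt with in a single lemma.

\subsection*{The dual}

Write $\p^{ss}$ for the semisimple Lie algebra with diagram $\Gamma_1\cong\Gamma_2$.  The triple also determines an abelian group $\L$ of order $l^{|\Gamma-\Gamma_1|}$.

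\begin{theoremII}[\ref{thm:dual}]
Some algebra surjection $(u_q(\g)^J)^\ast\to\C[\L]\ox u_q(\p^{ss})$ has nilpotent kernel, and hence induces a bijection on irreducible representations.
\end{theoremII}

As in~\cite{N}, we restrict functionals to the intersection $A$ of two quantum parabolics and identify $A^\ast$ by means of the twisted $R$-matrix.  (Related maps appear in Hodges' work on disjoint triples~\cite{H}.)  The argument of~\cite[Sects.~4--7]{N} relies on factorizability and on a computation of the two Radford subalgebras of $u_q(\g)^J$.  We avoid both.  The kernel is nilpotent simply because $J\in A\ox A$, and $A^\ast$ is identified from the terms of degree $0$ and $1$ in $R$ and $J$.

\subsection*{Organization}

Sections~\ref{sect:bg} and~\ref{sect:tw} set up the objects which appear in the statements.  Theorem~I is proved in Section~\ref{sect:main} and Theorem~II in Section~\ref{sect:dual}.  No result of~\cite{N} is used.

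\section{The small quantum group and Belavin-Drinfeld triples}\label{sect:bg}

\subsection{The small quantum group}

Normalize the form on the root lattice $\Z\Gamma$ by $(\alpha,\alpha)=2$ for $\alpha\in\Gamma$.  Let $l\geq 3$ be odd and coprime to the determinant of the Cartan matrix, and let $q\in\C$ have order $l$.  The induced form on $\G=\Z\Gamma/l\Z\Gamma$ is then nondegenerate.

Lusztig's Hopf algebra $u_q=u_q(\g)$ is finite dimensional.  It is generated by a group of grouplikes $G=\{K_\mu:\mu\in\G\}\cong\G$ and elements $E_\alpha,F_\alpha$, for $\alpha\in\Gamma$, with
\[
\Delta(E_\alpha)=E_\alpha\ox1+K_\alpha\ox E_\alpha,\qquad \Delta(F_\alpha)=F_\alpha\ox K_\alpha^{-1}+1\ox F_\alpha.
\]
The $E_\alpha$ generate a subalgebra $u^+$, the $F_\alpha$ generate a subalgebra $u^-$, and the quantum Borels are $u_\pm=u^\pm\rtimes\C[G]$.  We use three standard facts.

\begin{enumerate}
\item[(U1)] The Hopf algebra $u_q$ is $\Z\Gamma$-graded, with $E_\alpha$, $F_\alpha$, $K_\mu$ in degrees $\alpha$, $-\alpha$, $0$, and $K_\mu x=q^{(\mu,\gamma)}xK_\mu$ for $x$ of degree $\gamma$.  Multiplication $u^+\ox\C[G]\ox u^-\to u_q$ is bijective, and $E_\alpha\mapsto F_\alpha$ defines an algebra isomorphism $u^+\cong u^-$~\cite{Lu}.

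\item[(U2)] The algebra $u^+$ is the Nichols algebra of $V=\bigoplus_{\alpha\in\Gamma}\C E_\alpha$ for the braiding $E_\alpha\ox E_\beta\mapsto q^{(\alpha,\beta)}E_\beta\ox E_\alpha$.  That is, it is the tensor algebra of $V$ modulo the kernels of the quantum symmetrizers (Lusztig, Rosso, M\"uller; see~\cite[Sect.~4]{AS}).

\item[(U3)] There is an $R$-matrix for $u_q$ of the form
\[
R=\Big(\sum_{\gamma\in\Z_{\geq0}\Gamma}\Theta_\gamma\Big)\Omega,\qquad \Theta_\gamma\in u^+_\gamma\ox u^-_{-\gamma},\qquad \Omega=\frac1{|G|}\sum_{\mu,\nu\in\G}q^{(\mu,\nu)}K_\mu\ox K_\nu,
\]
with $\Theta_0=1$ and $\Theta_\alpha=(q^{-1}-q)E_\alpha\ox F_\alpha$ for $\alpha\in\Gamma$ (see~\cite[Ch.~XI]{Tu}).
\end{enumerate}

For $\Sigma\subset\Gamma$ let $u^\pm_\Sigma\subset u^\pm$ be generated by the $E_\alpha$, or the $F_\alpha$, with $\alpha\in\Sigma$.  By (U1) and (U2) these algebras depend only on the diagram $\Sigma$, and together with the $K_\alpha$, $\alpha\in\Sigma$, they generate a copy of the small quantum group of $\Sigma$.

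\subsection{Belavin-Drinfeld triples and the endomorphism $T_+$}

A Belavin-Drinfeld triple consists of subsets $\Gamma_1,\Gamma_2\subset\Gamma$ and a bijective isometry $T:\Gamma_1\to\Gamma_2$ without cycles, meaning that the iterates of each $\alpha\in\Gamma_1$ eventually leave $\Gamma_1$.  Fix such a triple.  Let $\G_i\subset\G$ be the span of $\Gamma_i$, and put
\[
\L=\{\alpha-T\alpha:\alpha\in\Gamma_1\}^\perp\subset\G,\qquad L=\{K_\lambda:\lambda\in\L\}.
\]
As in~\cite[Sect.~1.2]{N}, we take $l$ coprime to the determinants of the matrices $[(\alpha,\beta)]$, $[(\alpha,\beta-T\beta)]$, and $[(\alpha-T\alpha,\beta-T\beta)]$, indexed by $\alpha,\beta\in\Gamma_1$.  These three conditions give, respectively, the splittings
\[
\G=\G_i\oplus\G_i^\perp,\qquad \G=\G_1\oplus\L,\qquad \G=\L^\perp\oplus\L,
\]
where $\L^\perp$ has basis $\{\alpha-T\alpha:\alpha\in\Gamma_1\}$.  Extend $T$ linearly to $\G_1$, and by the identity on $\L$.  Since $(T\alpha,\lambda)=(\alpha,\lambda)$ for $\alpha\in\Gamma_1$ and $\lambda\in\L$, the extension preserves the form.  In particular it is an automorphism of $\G$.

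The formulas
\[
T_+(K_\mu)=K_{T\mu},\qquad T_+(E_\alpha)=\begin{cases}E_{T\alpha}&\text{if }\alpha\in\Gamma_1,\\0&\text{if }\alpha\in\Gamma-\Gamma_1\end{cases}
\]
define a Hopf endomorphism of $u_+$.  Indeed, the second formula gives an endomorphism of $V$ which is compatible with the braiding, and so extends to $u^+$ by (U2).  Compatibility with the action of $G$ and with the coproduct is clear on generators.  On $\C[G]$ we also write $T$ for $T_+$.  As $T$ has no cycles, there is a least $n\geq1$ such that $T_+^n$ kills every $E_\alpha$.

\section{Twists, $R$-matrices, and bicharacters}\label{sect:tw}

For a Hopf algebra $H$ and $X\in H\ox H$ write $X_{12,3}=(\Delta\ox1)(X)$ and $X_{1,23}=(1\ox\Delta)(X)$.  A unit $J\in H\ox H$ is a twist if
\[
J_{12,3}J_{12}=J_{1,23}J_{23}\qquad\text{and}\qquad(\epsilon\ox1)(J)=(1\ox\epsilon)(J)=1.
\]
A unit $R\in H\ox H$ is an $R$-matrix if
\begin{equation}\label{eq:R}
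R\Delta(h)=\Delta^{op}(h)R\quad(h\in H),\qquad R_{12,3}=R_{13}R_{23},\qquad R_{1,23}=R_{13}R_{12}.
\end{equation}
These imply $(\epsilon\ox1)(R)=(1\ox\epsilon)(R)=1$.  Given a twist $J$, the algebra $H$ with coproduct $\Delta^J=J^{-1}\Delta(?)J$ is a Hopf algebra $H^J$, for which $R^J=J_{21}^{-1}RJ$ is an $R$-matrix (see~\cite{EGNO}).

We identify $\C[G]^{\ox r}$ with the algebra of functions on $\G^r$ by $K_\gamma(\mu)=q^{(\gamma,\mu)}$.  Then $G$ is the character group of $\G$, and
\[
(\Delta f)(\mu,\nu)=f(\mu+\nu),\qquad \epsilon(f)=f(0),\qquad (Tf)(\mu)=f(T^{-1}\mu).
\]
So a bicharacter $B$ on $\G$ is a unit in $\C[G]^{\ox2}$ with $B_{12,3}=B_{13}B_{23}$ and $B_{1,23}=B_{12}B_{13}$.  As $l$ is odd, $B$ has a unique bicharacter square root.  By (U1), for $f\in\C[G]^{\ox r}$ and $X\in u_q^{\ox r}$ homogeneous of degree $d\in(\Z\Gamma)^r$,
\begin{equation}\label{eq:shift}
fX=Xf(?+d).
\end{equation}

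The element $\Omega$ is the symmetric, $T$-invariant bicharacter $\Omega(\mu,\nu)=q^{-(\mu,\nu)}$.\footnote{The exponent is printed with the opposite sign in~\cite{N}.  What matters is that $\Omega$ is the Cartan part of $R$.  The sign plays no role in our arguments.}  Let $\Omega_{L^\perp}$ be the bicharacter obtained by projecting both arguments to $\L^\perp$ along $\L$.  It agrees with $\Omega$ whenever one argument lies in $\L^\perp$.

\section{The twist associated to a triple}\label{sect:main}

Let $\S$ be an antisymmetric bicharacter on $\G$ with
\begin{equation}\label{eq:S}
\S^2(\alpha-T\alpha,?)=\Omega(\alpha+T\alpha,?)\qquad\text{for all }\alpha\in\Gamma_1.
\end{equation}
Such $\S$ exist.  The equation prescribes $\S$ on $\L^\perp\times\G$ and nowhere else, and the prescription is antisymmetric on $\L^\perp\times\L^\perp$ because $(\alpha+T\alpha,\beta-T\beta)=(T\alpha,\beta)-(\alpha,T\beta)$.  For $k\geq0$ put
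\[
R_k=(T_+^k\ox1)(R),\quad \Omega_k=(T^k\ox1)(\Omega),\quad B=\S^{-1}\Omega_{L^\perp}^{-1/2},\quad B_k=B\,\Omega_1^{-1}\cdots\Omega_k^{-1}.
\]
In this notation Theorem~I reads as follows.

\begin{theorem}\label{thm:twist}
The element $J=R_1\cdots R_nB_n$ is a twist for $u_q$.
\end{theorem}

\subsection{The Cartan factors}

\begin{lemma}\label{lem:cartan}
For each $k\geq1$, the element $(R_k)_{12}$ commutes with $(B_{n+k})_{13}(B_n)_{23}$, and $(R_k)_{23}$ commutes with $(B_n)_{12}(B_{n+k})_{13}$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Gamma_1$.  Since $\alpha-T\alpha\in\L^\perp$, equation~\eqref{eq:S} and antisymmetry give
\begin{equation}\label{eq:B}
B(\alpha-T\alpha,?)=\Omega(\alpha,?)^{-1},\qquad B(?,\alpha-T\alpha)=\Omega(?,T\alpha).
\end{equation}
We have $\Omega_i(\mu,\nu)=\Omega(T^{-i}\mu,\nu)=\Omega(\mu,T^i\nu)$, so~\eqref{eq:B} is the case $m=0$ of
\begin{equation}\label{eq:Bm}
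B_{m+1}(T\alpha,?)=B_m(\alpha,?),\qquad B_m(?,T\alpha)=B_{m+1}(?,\alpha).
\end{equation}
The $\Omega_m$ satisfy these same two equations, so~\eqref{eq:Bm} holds for all $m\geq0$.

By (U3), $R_k$ is a sum of terms of degree $(T^k\gamma,-\gamma)$, where $\gamma$ is a sum of simple roots $\alpha$ with $\alpha,T\alpha,\dots,T^{k-1}\alpha\in\Gamma_1$.  For such $\gamma$, applying~\eqref{eq:Bm} $k$ times gives
\[
B_{n+k}(T^k\gamma,?)\,B_n(-\gamma,?)=1,\qquad B_n(?,T^k\gamma)\,B_{n+k}(?,-\gamma)=1.
\]
The two claims now follow from~\eqref{eq:shift}.
\end{proof}

\subsection{Telescoping}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Each factor of $J$ is a unit which is sent to $1$ by $\epsilon\ox1$ and by $1\ox\epsilon$, so only the cocycle equation needs proof.  In $u_+\ox u_q\ox u_q$ put
\[
\begin{array}{lll}
x_k=(R_k)_{12},\quad& y_k=(R_k)_{13},& z_k=(R_k)_{23},\\[2pt]
a=(B_n)_{12},& b_k=(B_{n+k})_{13},\quad& c=(B_n)_{23},
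\end{array}
\]
and $W_k=(y_{k+1}z_1)(y_{k+2}z_2)\cdots(y_{k+n}z_n)$.  The elements $a$, $b_k$, $c$ commute with one another.  For $k\geq1$ we have $R_{n+k}=\Omega_{n+k}$, and so $y_{n+k}b_k=b_{k-1}$.  Lemma~\ref{lem:cartan} therefore gives
\begin{equation}\label{eq:slide}
y_{n+k}x_k\cdot b_kc=b_{k-1}c\cdot x_k,\qquad y_{n+k}z_k\cdot ab_k=ab_{k-1}\cdot z_k.
\end{equation}

Since $T_+$ is a Hopf map, \eqref{eq:R} gives $(R_k)_{12,3}=y_kz_k$ and $(R_k)_{1,23}=y_kx_k$.  Hence $W_0=(\Delta\ox1)(R_1\cdots R_n)$ and
\[
J_{12,3}=W_0b_0c,\qquad J_{1,23}=(y_1x_1)\cdots(y_nx_n)\,ab_0.
\]
The axiom $R\Delta(h)=\Delta^{op}(h)R$ now gives $x_0W_0=(z_1y_1)\cdots(z_ny_n)x_0$.  Apply the algebra map $T_+^k\ox1\ox1$, with $k\geq1$, multiply on the left by $y_k$, and regroup:
\begin{equation}\label{eq:regroup}
y_kx_kW_k=y_k(z_1y_{k+1})\cdots(z_ny_{k+n})x_k=W_{k-1}\,y_{n+k}x_k.
\end{equation}
By the first equation in~\eqref{eq:slide}, it follows that
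\[
W_{k-1}b_{k-1}c\cdot x_k=y_kx_k\cdot W_kb_kc.
\]
We use this for $k=1,\dots,n$, and then the second equation in~\eqref{eq:slide} for $k=n,\dots,1$:
\begin{align*}
J_{12,3}J_{12}&=W_0b_0c\cdot x_1\cdots x_n\,a\\
&=(y_1x_1)\cdots(y_nx_n)\cdot W_n\,ab_n\,c\\
&=(y_1x_1)\cdots(y_nx_n)\,ab_0\cdot z_1\cdots z_n\,c=J_{1,23}J_{23}.\qedhere
\end{align*}
\end{proof}

\section{Irreducible representations of the dual}\label{sect:dual}

We keep the twist $J$ of Theorem~\ref{thm:twist}.  This section proves

\begin{theorem}\label{thm:dual}
There is an algebra surjection $(u_q^J)^\ast\to\C[\L]\ox u_q(\p^{ss})$ with nilpotent kernel.  Restriction along it is a bijection
\[
\mathrm{Irrep}\big(\C[\L]\ox u_q(\p^{ss})\big)\to\mathrm{Irrep}\big((u_q^J)^\ast\big).
\]
\end{theorem}

We work with the following Hopf subalgebras of $u_q$:
\begin{align*}
A&=\C\langle G,E_\beta,F_\alpha:\beta\in\Gamma_2,\ \alpha\in\Gamma_1\rangle,\\
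P&=\C\langle G,E_\beta,F_\alpha:\beta\in\Gamma_2,\ \alpha\in\Gamma\rangle,\\
U&=\C\langle K_\beta,E_\beta,F_\beta:\beta\in\Gamma_2\rangle\cong u_q(\p^{ss}).
\end{align*}
A finite dimensional subalgebra which contains a unit also contains its inverse.  So the description of $R_k$ in the proof of Lemma~\ref{lem:cartan} gives
\begin{equation}\label{eq:Jshape}
J^{\pm1}\in B^{\pm1}+\sum_{\beta\in\Gamma_2,\ \alpha\in\Gamma_1}E_\beta u^+_{\Gamma_2}\C[G]\ox F_\alpha u^-_{\Gamma_1}\C[G]\ \subset\ A\ox A.
\end{equation}
In particular $A$ is a subcoalgebra of $u_q^J$, which we denote $A^J$.

\subsection{Reduction to $A$}

The next lemma is the usual argument with a coalgebra filtration (cf.~\cite[Ch.~5]{Mo}).

\begin{lemma}\label{lem:nil}
The restriction map $(u_q^J)^\ast\to(A^J)^\ast$ has nilpotent kernel.
\end{lemma}

\begin{proof}
Put $H_0=A$, $H_1=A+\sum_{\alpha\in\Gamma}(AE_\alpha A+AF_\alpha A)$, and $H_m=(H_1)^m$ for $m\geq1$.  We have $\Delta(H_1)\subset H_1\ox H_0+H_0\ox H_1$, and hence $\Delta(H_m)\subset\sum_iH_i\ox H_{m-i}$.  The right side is an $A\ox A$-bimodule, so by~\eqref{eq:Jshape} it contains $\Delta^J(H_m)$ as well.  Choose $m$ with $H_m=u_q$.  The iterated coproduct of $u_q^J$ then takes values in the sum of the $H_{i_0}\ox\cdots\ox H_{i_m}$ with $i_0+\dots+i_m=m$, and in each summand some index is $0$.  So any product of $m+1$ functionals which vanish on $A$ is zero.
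\end{proof}

\subsection{The coalgebra $A^J$}

Counting the $F_\alpha$ with $\alpha\notin\Gamma_2$ makes $P$ a nonnegatively graded Hopf algebra.  Its degree $0$ part is the tensor product of $U$ and the group algebra of $\{K_\mu:\mu\in\G_2^\perp\}$.  So there is a Hopf map $\pi:P\to U$ which is the identity on $U$, kills $F_\alpha$ for $\alpha\notin\Gamma_2$, and sends $K_\mu$ to $1$ for $\mu\in\G_2^\perp$.  For $X\in u_q\ox P$ write $\overline X=(1\ox\pi)(X)$.  Since $\overline{\Theta_\gamma}=0$ unless $\gamma\in\Z_{\geq0}\Gamma_2$, we have $\overline R\in A\ox U$.  Thus, by~\eqref{eq:Jshape},
\[
M:=\overline{R^J}=\overline{J_{21}^{-1}}\;\overline{RJ}\ \in\ A\ox U.
\]

For $\lambda\in\L$ we have $(\lambda,T^k\gamma-\gamma)=0$.  So $K_\lambda\ox K_\lambda$ commutes with all $R_k$, $k\geq0$, and hence with $J$ and $R^J$.  In particular $K_\lambda$ is grouplike in $A^J$.  As $R^J$ is an $R$-matrix, we also have $(\Delta^J\ox1)(M)=M_{13}M_{23}$ and $(\epsilon\ox1)(M)=1$.  Therefore
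\[
\psi:\C[L]\ox U^\ast\to A^J,\qquad K_\lambda\ox f\mapsto K_\lambda\,(1\ox f)(M),
\]
is a coalgebra map.

\begin{proposition}\label{prop:psi}
The map $\psi$ is an isomorphism.
\end{proposition}

\begin{proof}
By (U1) and (U2),
\[
\dim A\geq\dim u^+_{\Gamma_2}\cdot|G|\cdot\dim u^-_{\Gamma_1}=|L|\dim U.
\]
So it is enough to show that the image $D$ of $\psi$ is a subalgebra which contains the generators of $A$.

\emph{$D$ is a subalgebra.}  Let $C=\{(1\ox f)(M):f\in U^\ast\}$, so that $1\in C$ and $M\in C\ox U$.  Apply $1\ox\pi\ox\pi$ to the identity
\[
R^J_{13}R^J_{12}=J_{23}^{-1}(1\ox\Delta)(R^J)J_{23}.
\]
This shows that $M_{13}M_{12}$ is conjugate to $(1\ox\Delta)(M)$ by a unit in $1\ox U\ox U$.  Hence $M_{13}M_{12}\in C\ox U\ox U$, which says that $C$ is closed under multiplication.  Since $K_\lambda\ox\pi(K_\lambda)$ commutes with $M$ for $\lambda\in\L$, the group $L$ normalizes $C$.  So $D=\C[L]C$ is a subalgebra.

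\emph{$D$ contains $G$.}  Put $U_-=\pi(u_-)$.  By (U1), $U$ is the direct sum of $U_-$ and the right ideal $\sum_{\beta\in\Gamma_2}E_\beta U$.  Project the second leg of $M$ to $U_-$.  By~\eqref{eq:Jshape}, and because $\overline{RJ}\in A\ox U_-$, the result is
\begin{equation}\label{eq:N}
\overline{B_{21}^{-1}}\;\overline{RJ}\ \in\ D\ox U_-.
\end{equation}
For $\nu\in\G_2$, the character of $u_-$ given by $F_\alpha\mapsto0$ and $K_\mu\mapsto q^{(\mu,\nu)}$ factors through $\pi$.  Applying it to the second leg of~\eqref{eq:N} shows that $D$ contains
\[
g_\nu=(B_{21}^{-1}\Omega B)(?,\nu)\in G.
\]
By~\eqref{eq:B} we have $g_\nu(\alpha-T\alpha)=\Omega(T\alpha,\nu)^{-2}$ for $\alpha\in\Gamma_1$, whereas elements of $L$ take the value $1$ at $\alpha-T\alpha$.  Since $l$ is odd and the form on $\G_2$ is nondegenerate, the homomorphism $\G_2\to G/L$, $\nu\mapsto g_\nu L$, is injective.  The two groups have the same order, so $L$ and the $g_\nu$ generate $G$.

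\emph{$D$ contains the other generators.}  The algebra $D\ox U$ now contains $\overline{B_{21}}$.  By~\eqref{eq:N} it contains $\overline{RJ}$, and so also $\overline{J_{21}}=\overline{RJ}\,M^{-1}$.  As $D$ is stable under conjugation by $G$, it is graded by $\G$.  Hence $D\ox U$ is graded by $\G\times\Z\Gamma$.

Expand $RJ=R_0R_1\cdots R_nB_n$ and $J=R_1\cdots R_nB_n$ using (U3).  The terms in which either leg has degree plus or minus a simple root are, up to invertible Cartan factors, the $T_+^kE_\alpha\ox F_\alpha$ with $\alpha\in\Gamma$.  Here $k\geq0$ for $RJ$ and $k\geq1$ for $J$.  Because $T$ has no cycles, the nonzero terms of this kind have pairwise distinct degrees $(T^k\alpha,-\alpha)$, even modulo $l$.  We may therefore extract the terms with $k=0$ from $\overline{RJ}$, and those with $k=1$ from $\overline{J_{21}}$, to get
\[
(E_\beta\ox F_\beta)\overline{\Omega B}\in D\ox U\quad(\beta\in\Gamma_2),\qquad (F_\alpha\ox E_{T\alpha})\overline{B_{21}}\in D\ox U\quad(\alpha\in\Gamma_1).
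\]
The factors $\overline{\Omega B}$ and $\overline{B_{21}}$ are units in $D\ox U$, so these $E_\beta$ and $F_\alpha$ lie in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Compose the restriction map of Lemma~\ref{lem:nil} with the algebra isomorphism
\[
\psi^\ast:(A^J)^\ast\to\C[L]^\ast\ox U\cong\C[\L]\ox u_q(\p^{ss})
\]
of Proposition~\ref{prop:psi}.  The composite is surjective with nilpotent kernel, and a nilpotent ideal annihilates every irreducible representation.
\end{proof}

\end{document}
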